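\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\WMMS}{\mathsf{WMMS}}

\title{\bf Weighted Maximin Shares for Chores from Rankings Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible chores among $n$ agents with additive costs and unequal entitlements, when the agents reveal only how they rank the chores. The best known approximation of the weighted maximin share (WMMS) in this model was $O(\log n)$, and Li, Wang, and Xing asked whether it can be improved. First, we resolve this question by giving a picking sequence under which every agent incurs at most $4$ times her WMMS. The sequence is computed in polynomial time from the entitlements and the number of chores, and an agent's guarantee does not depend on how the others pick. The factor $4$ is also below the factor $4.124\ldots$ recently obtained with access to numerical costs.

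Second, we prove that no algorithm that sees only rankings has a ratio below $3$, even if all agents report the same ranking. The previous lower bound was $e$. The optimal ordinal ratio is therefore an absolute constant between $3$ and $4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a hospital must distribute night shifts, audits, and committee work among employees whose contracts range from a few hours a week to full time. An employee can usually say which of two duties she would rather take. She is much less able to say by how much. Can the duties be divided fairly from such comparisons alone? The same question arises when member organizations of very different sizes share the work of running a consortium.

In the language of \emph{fair division}, the duties are indivisible \emph{chores}, and the contract sizes are \emph{entitlements}: an agent with a larger entitlement is expected to carry more of the burden. A standard benchmark for this setting is the \emph{weighted maximin share} (WMMS), which extends the maximin share of Budish~\cite{Budish11}. It was defined for goods by Farhadi et al.~\cite{Farhadi19} and for chores by Aziz, Chan, and Li~\cite{ACL19}. An agent imagines that everyone has her costs and finds the division that minimizes the largest cost per unit of entitlement. Her WMMS is this minimum multiplied by her own entitlement. Since exact WMMS allocations need not exist, one asks for a \emph{$\rho$-WMMS} allocation, in which no agent pays more than $\rho$ times her share.

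An algorithm is \emph{ordinal} if it uses only the entitlements and each agent's ranking of the individual chores. The simplest examples are \emph{picking sequences}, in which the agents take turns choosing a chore. With equal entitlements, round robin already gives a constant ratio. With unequal entitlements, a single turn can be harmful. If two agents with entitlements $1$ and $\varepsilon\le 1/2$ divide two chores of unit cost, then the second agent's WMMS is $2\varepsilon$, so for small $\varepsilon$ she must not pick at all. Agents with small entitlements thus have to be shielded from the costliest chores. Shielding them moves work to agents with large entitlements, and an ordinal algorithm cannot see how much work it has moved.

Wang, Li, and Lu~\cite{WLL24} gave an ordinal algorithm with ratio $O(\log n)$. Constant ratios were later obtained with numerical costs~\cite{LWX25,SS25,NER26}. Li, Wang, and Xing~\cite{LWX25} left open whether any ordinal algorithm improves on $O(\log n)$.

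We consider additive costs and arbitrary positive entitlements, and we ask two questions. Do rankings suffice for a constant approximation of WMMS? If so, how small can the constant be?

\subsection{Our Results}\label{subsec:results}

We answer the first question completely and the second up to a factor of $4/3$.

\paragraph{1. A picking sequence guarantees $4$-WMMS.}
For every entitlement vector and every number of chores, we compute in polynomial time a picking sequence under which each agent who picks greedily pays at most four times her WMMS (Theorem~\ref{thm:upper}). This resolves the question of~\cite{LWX25}. It also improves on the ratio $4.12424$ of Nguyen, Elbassioni, and Rothe~\cite{NER26}, whose algorithm takes numerical costs as input.

One step of the proof resembles the analysis of reversed picking sequences by Teh~\cite[Section~3.2 and Appendix~A]{Teh26}. There, an agent's picks are represented by a piecewise-constant cost function. A condition on pick \emph{counts}, which leaves room to set a pick aside, then implies an inequality between \emph{integrals} for every cost vector. Teh uses this to compare the bundles of two agents and obtain weighted envy-freeness up to one item (WEF1) for mixed manna. His schedule cannot be reused for our purpose, because WEF1 is incompatible with every bounded WMMS ratio for chores~\cite[Section~4.3]{Teh26}.

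We also pass from counts to integrals, but with different objects. We compare an agent's picks with a fractional \emph{quota}, and then compare the quota with the entitlements. The quota of agent $i$ grows at a rate that depends on the combined entitlement of agents $1,\dots,i$, and it stops growing at a deadline. The main step is a counting inequality: at every position, some initial group of agents has enough quota to fill the schedule even after one unit is set aside for each of its members, up to a rounding error of one half.

\paragraph{2. No ordinal algorithm has a ratio below $3$.}
For every $\rho<3$, we give entitlements and a common ranking for which no allocation is $\rho$-WMMS under all costs consistent with that ranking (Theorem~\ref{thm:lower}). The best previous lower bound was $e$, which holds for all algorithms~\cite{NER26}. Our argument uses the fact that an ordinal algorithm must satisfy several cost functions with one bundle. One cost function keeps an agent away from the costliest chores, and a weighted average of four others limits how many of the remaining chores she can take.

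\paragraph{Paper outline.}
Section~\ref{sec:model} defines the model. Section~\ref{sec:upper} constructs and analyzes the picking sequence, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} discusses what remains open. None of the proofs depends on a cited theorem.

\subsection{Related Work}\label{subsec:related}

Suksompong~\cite{Suksompong25} reviews weighted fair division in general. We restrict attention to the results and techniques closest to ours.

\paragraph{Weighted maximin shares for chores.}
Aziz, Chan, and Li~\cite{ACL19} placed the optimal ratio between $4/3$ and $n$. Wang, Li, and Lu~\cite{WLL24} obtained $O(\log n)$ by delaying each agent until the chores are certain to be small for her. Li, Wang, and Xing~\cite{LWX25} proved an upper bound of $12$ and a lower bound of $2$, and Seddighin and Seddighin~\cite{SS25} independently obtained a constant ratio by a moving-knife method. Nguyen, Elbassioni, and Rothe~\cite{NER26} narrowed the range to $[e,4.12424]$. The idea that each agent should serve only a window of the sorted chores is present in~\cite{LWX25}, where the windows are determined by the costs. Our windows are fixed by the entitlements. Our hard instance, like that of~\cite{LWX25}, arranges the agents and chores in geometrically scaled classes.

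\paragraph{Ordinal algorithms for chores.}
For equal entitlements, Aziz, Li, and Wu~\cite{ALW24} gave an ordinal algorithm with ratio $5/3$. Feige and Huang~\cite{FH23} improved this to $8/5$. For arbitrary entitlements, they approximated the AnyPrice share within $1.733$ by rounding a fractional allocation to a picking sequence. We also round a fractional object and, like them, analyze a simple lower bound on the share. Their guarantee does not transfer to WMMS: the AnyPrice share is at least the cost of the agent's worst chore, while her WMMS can be arbitrarily smaller.

\paragraph{Reversed picking sequences.}
Wu, Zhang, and Zhou~\cite{WZZ23} introduced the reversed weighted picking sequence to compute WEF1 allocations of chores, and Li, Li, and Wu~\cite{LLW22} used a continuous representation of weighted picking sequences. The comparison of Teh~\cite{Teh26} extends these analyses. That paper also proves exact WMMS for equal-magnitude mixed values by summing numerical targets in a Hall-type inequality. Lemma~\ref{lem:count} plays the corresponding role here for general additive costs. The observation that the pick made when $t$ chores remain costs at most the $t$-th largest cost is standard~\cite{BL16,FH23}.

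\paragraph{Scheduling.}
Computing one agent's WMMS is makespan minimization on uniformly related machines, and Lemma~\ref{lem:prefix} is the classical lower bound from the preemptive version of that problem~\cite{HLS77}. Spreading load over a window of fixed multiplicative width is familiar from load balancing on a hierarchy of servers, where Bar-Noy, Freund, and Naor~\cite{BFN01} obtained the ratio $e$ for fractional assignments. Selecting an agent who lags behind her fractional quota is a standard rounding device; see Tijdeman~\cite{Tijdeman80}.

\section{Model and Fairness Notions}\label{sec:model}

There is a set $N=[n]$ of agents and a set $M$ of $m\ge1$ indivisible chores. Agent $i$ has an entitlement $w_i>0$ and an additive cost function $c_i:2^M\to\mathbb{R}_{\ge0}$. We number the agents so that $w_1\ge\dots\ge w_n$. The entitlements need not sum to one. In statements about running time, they are rational and given in binary. An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $M$ into $n$ possibly empty bundles.

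\subsection{Weighted Maximin Share}

\begin{definition}[WMMS for chores]\label{def:wmms}
For an additive cost function $c$, let
\[
    \lambda(c):=\min_{P}\ \max_{j\in N}\frac{c(P_j)}{w_j},
\]
where $P$ ranges over all allocations. The \emph{weighted maximin share} of agent $i$ is $\WMMS_i:=w_i\lambda(c_i)$. An allocation $A$ is \emph{$\rho$-WMMS} if $c_i(A_i)\le\rho\,\WMMS_i$ for all $i\in N$.
\end{definition}

\subsection{Ordinal Algorithms and Picking Sequences}

A \emph{ranking} lists the chores from most to least costly. A cost function is \emph{consistent} with a ranking if it is nonincreasing along the list.

\begin{definition}[Ordinal algorithm]
An \emph{ordinal algorithm} receives the entitlements and one ranking per agent, and returns an allocation. It has \emph{ratio} $\rho$ if its output is $\rho$-WMMS for every profile of cost functions consistent with the rankings.
\end{definition}

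We describe a picking sequence by its \emph{forward schedule} $\pi=(\pi_1,\dots,\pi_m)\in N^m$, which is executed in reverse. For $t=m,m-1,\dots,1$, agent $\pi_t$ takes one of the $t$ chores that remain. An agent is \emph{greedy} if she always takes a remaining chore of minimum cost to her. She can do so knowing only her ranking, so a schedule built from the entitlements and $m$ defines an ordinal algorithm. We write
\[
    k_i(r):=|\{t\in[r]:\pi_t=i\}|
\]
for the number of positions of agent $i$ among the first $r$ forward positions, with $k_i(0)=0$.

\section{A Polynomial-Time Picking Sequence with Ratio Four}\label{sec:upper}

The following theorem answers the question of Li, Wang, and Xing~\cite{LWX25}.

\begin{theorem}\label{thm:upper}
Given positive entitlements and the number $m$ of chores, one can compute a forward schedule, in time polynomial in $m$ and the size of the entitlement vector, with the following property. For all additive costs, every greedy agent $i$ receives a bundle of cost at most $4\,\WMMS_i$, whichever chores the other agents pick.
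\end{theorem}

Section~\ref{subsec:prefix} bounds an agent's costliest chores in terms of the entitlements. Section~\ref{subsec:comparison} converts a bound on her pick counts into a bound on her cost. Section~\ref{subsec:quotas} defines the quotas, and Section~\ref{subsec:count} shows that they suffice to fill every position. Section~\ref{subsec:algorithm} assembles the algorithm.

\subsection{A Prefix Bound on the Share}\label{subsec:prefix}

We represent entitlements and costs by step functions on $(0,\infty)$. Let $w(t):=w_{\lceil t\rceil}$ for $t\le n$ and $w(t):=0$ for $t>n$. Let $f_i(t)$ be the $\lceil t\rceil$-th largest of agent $i$'s chore costs for $t\le m$, and let $f_i(t):=0$ for $t>m$. Define
\[
    S(t):=\int_0^t w(s)\,ds
    \qquad\text{and}\qquad
    F_i(t):=\int_0^t f_i(s)\,ds .
\]
The function $S$ is continuous, nondecreasing, and concave, and it is positive for $t>0$. For $j\in N$, we have $S(j)=w_1+\dots+w_j$. Finally, let
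\[
    \mu_i:=\max_{t\in[m]}\frac{F_i(t)}{S(t)} .
\]

\begin{lemma}\label{lem:prefix}
For every agent $i$, we have $w_i\mu_i\le\WMMS_i$. Moreover, $F_i(t)\le\mu_iS(t)$ for all $t\in[0,\infty]$.
\end{lemma}

\begin{proof}
Let $P$ attain $\lambda(c_i)$, and let $t\in[m]$. The $t$ costliest chores lie in at most $t$ bundles of $P$. The entitlements labeling those bundles sum to at most $S(t)$, so $F_i(t)\le\lambda(c_i)S(t)$. Hence $\mu_i\le\lambda(c_i)$.

The second claim holds at $t=0,1,\dots,m$ by the definition of $\mu_i$. It extends to $[0,m]$ because both sides are linear between consecutive integers. Beyond $m$, the function $F_i$ is constant and $S$ is nondecreasing.
\end{proof}

We will in fact bound each agent's cost by $4w_i\mu_i$, a quantity that she can compute by sorting her costs.

\subsection{From Pick Counts to Costs}\label{subsec:comparison}

The next lemma resembles the count-to-integral comparison in~\cite{Teh26}. A fractional bundle with density $g$ takes the place of the second agent's bundle.

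\begin{lemma}\label{lem:comparison}
Let $g:(0,\infty)\to\mathbb{R}_{\ge0}$ be nonincreasing and integrable on bounded intervals. Suppose that agent $i$ is greedy and that
\begin{equation}\label{eq:count-condition}
    k_i(r)\le\int_0^r g(t)\,dt\qquad\text{for every }r\in[m].
\end{equation}
Then her bundle satisfies
\[
    c_i(A_i)\le\int_0^\infty f_i(t)g(t)\,dt\le\mu_i\int_0^\infty w(t)g(t)\,dt .
\]
\end{lemma}

\begin{proof}
When position $t$ is executed, $t$ chores remain. The cheapest of any $t$ chores costs agent $i$ at most $f_i(t)$. Let $\Delta_r:=f_i(r)-f_i(r+1)\ge0$ for $r\in[m]$. For every real $t>0$, the value $f_i(t)$ is the sum of $\Delta_r$ over all $r\in[m]$ with $r\ge t$. Therefore
\[
    c_i(A_i)
    \le\sum_{t:\,\pi_t=i}f_i(t)
    =\sum_{r=1}^m\Delta_r\,k_i(r)
    \le\sum_{r=1}^m\Delta_r\int_0^r g(t)\,dt
    =\int_0^\infty f_i(t)g(t)\,dt .
\]

For the second inequality, fix $y>0$. Since $g$ is nonincreasing, $\{t:g(t)>y\}$ is an interval with endpoints $0$ and some $T_y\in[0,\infty]$. Tonelli's theorem and Lemma~\ref{lem:prefix} give
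\[
    \int_0^\infty f_i(t)g(t)\,dt
    =\int_0^\infty F_i(T_y)\,dy
    \le\mu_i\int_0^\infty S(T_y)\,dy
    =\mu_i\int_0^\infty w(t)g(t)\,dt. \qedhere
\]
\end{proof}

The last integral involves no costs. It therefore remains to choose, for each agent $i$, a density whose integral against $w$ is at most $4w_i$, and then to find a schedule satisfying~\eqref{eq:count-condition} for all agents at once.

\subsection{The Quotas}\label{subsec:quotas}

Set
\[
    \kappa:=\frac1{\ln2}
    \qquad\text{and}\qquad
    q:=4\ln2,
    \qquad\text{so that }\kappa q=4 .
\]
Place the entitlements side by side on a line, so that agent $i$ owns the interval from $S(i-1)$ to $S(i)$. A point $\sigma$ of this line contributes at rate $\kappa/\sigma$ to its owner's quota for as long as $S(t)\le q\sigma$. Formally, the \emph{density} and the \emph{quota} of agent $i$ are
\begin{equation}\label{eq:quota}
    g_i(t):=\kappa\int_{S(i-1)}^{S(i)}\mathbf{1}\bigl[S(t)\le q\sigma\bigr]\,\frac{d\sigma}{\sigma}
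    \qquad\text{and}\qquad
    h_i(r):=\int_0^r g_i(t)\,dt .
\end{equation}
An agent with a small entitlement has a slowly growing quota, so she receives no early forward position. An agent with a large entitlement may receive early positions, but her quota stops growing once $S(t)$ exceeds $qS(i)$.

Write $\ln^+x:=\max\{\ln x,0\}$.

\begin{lemma}\label{lem:quota}
The densities have the following properties:
\begin{enumerate}[(i)]
    \item for every $j\in N$ and $t>0$,
    \[
        G_j(t):=\sum_{i=1}^j g_i(t)=\kappa\ln^+\frac{qS(j)}{S(t)};
    \]
    \item each $g_i$ is nonnegative, nonincreasing, and integrable on bounded intervals;
    \item $\int_0^\infty w(t)g_i(t)\,dt\le4w_i$ for every $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) is $\kappa$ times the integral of $1/\sigma$ over all $\sigma$ with $S(t)/q\le\sigma\le S(j)$. This gives the stated formula.

For (ii), the indicator in~\eqref{eq:quota} is nonincreasing in $t$. Also, $S(n)\le nw_1$ and $S(t)=w_1t$ for $t\le1$. Hence, for all $i\le j\le n$,
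\begin{equation}\label{eq:near-zero}
    0\le g_i(t)\le G_j(t)\le\kappa\ln\frac{qn}{t}\qquad\text{when }0<t\le1,
\end{equation}
and the right-hand side is integrable near zero.

For (iii), note that $\int_0^\infty w(t)\,\mathbf{1}[S(t)\le y]\,dt=\min\{y,S(n)\}$ for every $y>0$. Exchanging the order of integration, we obtain
\[
    \int_0^\infty w(t)g_i(t)\,dt
    \le\kappa\int_{S(i-1)}^{S(i)}q\sigma\,\frac{d\sigma}{\sigma}
    =\kappa q\,w_i=4w_i. \qedhere
\]
\end{proof}

\subsection{A Counting Inequality with One Unit Set Aside}\label{subsec:count}

It is not enough that the quotas at position $r$ sum to $r$. An agent can accept another position only if a whole unit of her quota is unused, so almost one unit per agent may be wasted. Including more agents raises the total quota, but it also raises this waste. The next lemma finds an initial group of agents that balances the two effects.

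\begin{lemma}\label{lem:count}
For every integer $r\ge1$, there is $j\in N$ such that
\[
    \sum_{i=1}^j\bigl(h_i(r)-1\bigr)\ge r-\frac12 .
\]
\end{lemma}

\begin{proof}
We first allow a fractional number $z$ of agents. The function
\[
    z\longmapsto\kappa r\ln S(z)-z
\]
is continuous on $(0,\infty)$, tends to $-\infty$ as $z\to0$, and is decreasing on $[n,\infty)$. It therefore has a global maximizer $z\in(0,n]$. Let $s:=S(z)/(\kappa r)$. By maximality, the left derivative of $S$ at $z$ is at least $s$, and the right derivative is at most $s$. Since $S$ is concave,
\[
    S(t)\le S(z)+s(t-z)=s(\kappa r-z+t)\qquad\text{for all }t\ge0 .
\]
Put $a:=\kappa-z/r$. Taking $t=0$ shows that $a\ge0$. Taking $t=ru$ and using $S(z)=s\kappa r$ gives
\begin{equation}\label{eq:tangent}
    \frac{qS(z)}{S(ru)}\ge\frac{q\kappa}{a+u}=\frac4{a+u}
    \qquad\text{for }0<u\le1 .
\end{equation}
The logarithm is concave, so $\ln(a+u)\le\ln(1+u)+\frac{a-1}{1+u}$. Integration over $u$ yields
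\begin{equation}\label{eq:log-integral}
    \int_0^1\ln(a+u)\,du\le\ln4-1+(a-1)\ln2 .
\end{equation}
From~\eqref{eq:tangent}, \eqref{eq:log-integral}, and $\kappa\ln2=1$, we get
\begin{equation}\label{eq:fractional-count}
    \kappa\int_0^r\ln\frac{qS(z)}{S(t)}\,dt
    \ge\kappa r\bigl(1-(a-1)\ln2\bigr)
    =r(\kappa-a+1)
    =r+z .
\end{equation}

Now let $j:=\lceil z\rceil\in N$ and $\delta:=j-z\in[0,1)$. If $\delta>0$, then $S$ is linear on $[j-1,j]$ and $z$ is an interior point of this interval, so its slope there is $s$. Thus $S(j)=S(z)\bigl(1+\delta/(\kappa r)\bigr)$, and this equality is trivial if $\delta=0$. Since $\ln(1+x)\ge x-x^2/2$ for $x\ge0$ and $\kappa r>1$,
\begin{equation}\label{eq:round-up}
    \kappa r\ln\frac{S(j)}{S(z)}\ge\delta-\frac{\delta^2}{2\kappa r}\ge\delta-\frac12 .
\end{equation}
Adding~\eqref{eq:fractional-count} and~\eqref{eq:round-up} and applying Lemma~\ref{lem:quota}(i), we conclude that
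\[
    \sum_{i=1}^j h_i(r)
    \ge\kappa\int_0^r\ln\frac{qS(j)}{S(t)}\,dt
    \ge r+z+\delta-\frac12
    =r+j-\frac12. \qedhere
\]
\end{proof}

The value $\kappa=1/\ln2$ is what makes the coefficient of $a$ in~\eqref{eq:fractional-count} match the waste of one unit per agent. If nothing had to be set aside, $\kappa=1$ and $q=e$ would suffice, because the quotas of the first $\min\{r,n\}$ agents would then sum to at least $r$.

\subsection{Complete Algorithm and Proof}\label{subsec:algorithm}

Algorithm~\ref{alg:main} gives each position to the agent with the most unused quota. The quotas contain logarithms, so the algorithm works with rational approximations. Lemma~\ref{lem:count} leaves enough room to absorb the error.

\begin{algorithm}[ht]
\caption{A $4$-WMMS picking sequence for chores}\label{alg:main}
\begin{algorithmic}[1]
\Require Entitlements $w_1\ge\dots\ge w_n>0$ and a set of $m$ chores.
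\For{$r=1,\dots,m$}
    \State For each $i\in N$, compute a rational $\widetilde h_i(r)$ within $1/(4n)$ of the quota $h_i(r)$ in~\eqref{eq:quota}.
    \State Let $\pi_r$ be an agent $i$ maximizing $\widetilde h_i(r)-k_i(r-1)$.
\EndFor
\For{$t=m,\dots,1$}
    \State Agent $\pi_t$ takes the remaining chore that she ranks as least costly.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show by induction on $r$ that $k_i(r)\le h_i(r)$ for every agent $i$. Both sides are zero for $r=0$. Let $r\ge1$, and take $j$ from Lemma~\ref{lem:count}. Only $r-1$ positions have been assigned before position $r$, so
\[
    \sum_{i=1}^j\bigl(h_i(r)-k_i(r-1)\bigr)
    \ge\Bigl(r+j-\frac12\Bigr)-(r-1)
    =j+\frac12 .
\]
Some agent $i$ therefore has $h_i(r)-k_i(r-1)\ge1+1/(2n)$. Each approximation is off by at most $1/(4n)$, so the selected agent $i=\pi_r$ has $h_i(r)-k_i(r-1)\ge1$. Her count satisfies $k_i(r)\le h_i(r)$. The other counts do not change and the quotas do not decrease, which completes the induction.

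By Lemma~\ref{lem:quota}(ii), we may now apply Lemma~\ref{lem:comparison} with $g=g_i$. Together with Lemmas~\ref{lem:quota}(iii) and~\ref{lem:prefix}, it shows that every greedy agent $i$ has
\[
    c_i(A_i)\le4w_i\mu_i\le4\,\WMMS_i .
\]
No assumption on the other agents' picks was used.

Finally, we compute the approximations. Since $g_i=G_i-G_{i-1}$ with $G_0:=0$, it suffices to estimate each $\int_0^rG_j$ within $1/(8n)$. Let $\eta$ be the reciprocal of a positive integer. As $G_j$ is nonnegative and nonincreasing, the sum $\eta\sum_{p=1}^{r/\eta}G_j(p\eta)$ lies between $\int_\eta^rG_j$ and $\int_0^rG_j$. By~\eqref{eq:near-zero}, its error is at most $\kappa\eta\bigl(1+\ln(qn/\eta)\bigr)$. This is at most $1/(16n)$ for $\eta=1/(Cn^2)$, where $C$ is a sufficiently large absolute constant. The sum then has $O(mn^2)$ terms, and it is enough to evaluate each $G_j(p\eta)$ within $1/(16nr)$. By Lemma~\ref{lem:quota}(i), this requires only $\ln 2$, its logarithm, and the logarithm of a rational number of polynomial length, all to polynomial precision. The schedule is thus computed in polynomial time.
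\end{proof}

\section{No Ordinal Algorithm Has a Ratio Below Three}\label{sec:lower}

An ordinal algorithm returns the same allocation for all costs consistent with the reported rankings. We show that no single allocation can serve all of them with a ratio below $3$.

\begin{theorem}\label{thm:lower}
For every $\rho$ with $1\le\rho<3$, there are entitlements, a set of chores, and a ranking with the following property. For every allocation $A$, some agent $i$ has a cost function $c_i$, consistent with the ranking, such that $c_i(A_i)>\rho\,\WMMS_i$. Consequently, no ordinal algorithm has a ratio below $3$.
\end{theorem}

Section~\ref{subsec:instance} describes the instance and a family of cost functions whose shares we can control. Section~\ref{subsec:lower-proof} tests each bundle against at most five members of this family.

\subsection{The Instance and Its Cost Functions}\label{subsec:instance}

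Fix integers $L\ge1$ and $K\ge2$. Let $W_\ell:=(4/3)^\ell$, and define
\[
    D_0:=1,
    \qquad
    D_\ell:=W_\ell-W_{\ell-1}=\frac{W_{\ell-1}}3=\frac{W_\ell}4
    \quad\text{for }\ell\ge1 .
\]
The agents form \emph{levels} $0,1,\dots,L$. Level $\ell$ contains $K^{2\ell}$ agents, each with entitlement $u_\ell:=D_\ell/K^{2\ell}$. Thus level $\ell$ has total entitlement $D_\ell$, and levels $0,\dots,\ell$ together have $W_\ell$.

The chores form groups $X_1,Y_1,\dots,X_L,Y_L$, where $|X_\ell|=K^{2\ell-1}$ and $|Y_\ell|=K^{2\ell}$. Every agent reports the same ranking. It lists the groups in this order, from most to least costly, with a fixed order inside each group.

A \emph{plan} specifies a total cost $x_\ell\ge0$ for each group $X_\ell$ and $y_\ell\ge0$ for each group $Y_\ell$. We call it \emph{admissible} if each of these totals can be written as a sum of nonnegative amounts \emph{supplied} by the levels, so that:
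\begin{enumerate}[(i)]
    \item each level $j$ supplies at most $D_j$ in all;
    \item $x_\ell$ is supplied by levels $j<\ell$;
    \item $y_\ell$ is supplied either entirely by level $\ell$ or entirely by levels $j<\ell$.
\end{enumerate}
These rules describe two ways to place a group in a WMMS partition. Its chores may be spread over much larger bundles, or, in the case of $Y_\ell$, placed one in each bundle of level $\ell$. Let $\varepsilon:=4LW_L/K$.

\begin{lemma}\label{lem:plan}
For every admissible plan, there is a cost function $c$, consistent with the ranking, such that $\lambda(c)\le1+\varepsilon$, every chore in $X_\ell$ costs at least $x_\ell/|X_\ell|$, and every chore in $Y_\ell$ costs at least $y_\ell/|Y_\ell|$.
\end{lemma}

\begin{proof}
Rename the groups $Z_1,\dots,Z_{2L}$ in ranking order, so that $|Z_p|=K^p$. Let $z_p\le W_L$ be the planned total for $Z_p$, and let $b_p:=z_p/K^p$. Give each chore in $Z_p$ the cost $\gamma_p:=\max_{p'\ge p}b_{p'}$. This cost function is consistent with the ranking and meets the required lower bounds.

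We construct a partition with one bundle per agent, placing each group in one of three ways. Some chores will be declared \emph{leftover}.

\emph{Case 1: $\gamma_p>b_p$ or $\gamma_p=0$.} Declare the whole group leftover. Here $\gamma_p\le W_L/K^{p+1}$, so the group costs at most $W_L/K$.

\emph{Case 2: $\gamma_p=b_p>0$, and $Z_p=Y_\ell$ is supplied by level $\ell$.} Put one chore in each bundle of level $\ell$. Each such bundle gains cost $y_\ell/K^{2\ell}$.

\emph{Case 3: $\gamma_p=b_p>0$, and $Z_p\in\{X_\ell,Y_\ell\}$ is supplied by levels below $\ell$.} Let $s_j$ be the amount supplied by level $j$, so that $\sum_{j<\ell}s_j=z_p$. Put $\lfloor s_j/(K^{2j}b_p)\rfloor$ chores in each bundle of level $j$. Each such bundle gains cost at most $s_j/K^{2j}$. Without the floors, exactly $K^p$ chores would be placed. The number of unplaced chores is therefore nonnegative and at most $\sum_{j<\ell}K^{2j}\le2K^{p-1}$. Declare them leftover; they cost at most $2W_L/K$.

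By admissibility, each bundle of level $j$ now costs at most $D_j/K^{2j}=u_j$. The leftovers from all $2L$ groups cost at most $4LW_L/K=\varepsilon$. Add them to the bundle of the level-$0$ agent, whose entitlement is $1$. The resulting partition shows that $\lambda(c)\le1+\varepsilon$.
\end{proof}

\subsection{Bounding Each Agent's Contribution}\label{subsec:lower-proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $L$ with $3L/(L+3)>\rho$. Then choose $K$ so large that
\begin{equation}\label{eq:rho-prime}
    \rho':=\rho(1+\varepsilon)<\frac{3L}{L+3}.
\end{equation}
Suppose that some allocation $A$ satisfies $c_i(A_i)\le\rho\,\WMMS_i$ for every agent $i$ and every consistent cost function $c_i$. Fix an agent $i$, and let $k$ be her level. Denote the fractions of the groups that she receives by
\[
    \xi_{i\ell}:=\frac{|A_i\cap X_\ell|}{|X_\ell|}
    \qquad\text{and}\qquad
    \zeta_{i\ell}:=\frac{|A_i\cap Y_\ell|}{|Y_\ell|}.
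\]
Every cost function from Lemma~\ref{lem:plan} gives her a WMMS of at most $(1+\varepsilon)u_k$, so her bundle costs at most $\rho'u_k$ under it. In particular, every admissible plan satisfies
\begin{equation}\label{eq:test}
    \sum_{\ell=1}^L\bigl(x_\ell\,\xi_{i\ell}+y_\ell\,\zeta_{i\ell}\bigr)\le\rho'u_k .
\end{equation}

\paragraph{Step 1: the agent receives nothing from $X_\ell$ or $Y_\ell$ with $\ell\le k$.}
Assume $k\ge1$, since otherwise there is nothing to prove. Consider the plan with $y_k=W_{k-1}$, supplied by the levels below $k$, and with all other totals zero. Under the corresponding cost function, each chore in $Y_k$ costs at least $W_{k-1}/K^{2k}=3u_k$. By consistency, so does each chore in an earlier group. Since $\rho'<3$, none of these chores is in $A_i$.

\paragraph{Step 2: the agent receives little from the later groups.}
Measure all amounts in units of $W_k/108$. Levels $0,\dots,k$ then have $108$ units together. Levels $k+1$, $k+2$, and $k+3$ have $36$, $48$, and $64$ units, and each later level has at least $256/3>81$ units. Consider the following four plans.
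\[
\begin{array}{cc|ccccccc}
\toprule
\text{plan}&\text{multiplier}&x_{k+1}&y_{k+1}&x_{k+2}&y_{k+2}&x_{k+3}&y_{k+3}&x_{k+4}\\
\midrule
1&3 &100&36^*&0 &48^*&0 &64^*&8\\
2&15&0  &108 &20&48^*&16&64^*&0\\
3&6 &0  &0   &0 &144 &10&64^*&38\\
4&1 &0  &0   &0 &0   &0 &192 &64\\
\midrule
\multicolumn{2}{c|}{\text{weighted sum}}&300&1728&300&1728&300&1728&316\\
\bottomrule
\end{array}
\]
In all four plans, we also set $y_\ell=69$ and $x_{\ell+1}=12$ for every $\ell\ge k+4$, and level $\ell$ supplies both of these amounts. Totals with index at most $k$ are zero, and totals with index above $L$ are omitted.

Each starred entry $y_\ell$ is supplied by level $\ell$. The other entries in the table are supplied as follows.
\begin{itemize}
    \item In plan 1, levels $0,\dots,k$ supply $x_{k+1}+x_{k+4}=108$.
    \item In plan 2, levels $0,\dots,k$ supply $y_{k+1}=108$, and level $k+1$ supplies $x_{k+2}+x_{k+3}=36$.
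    \item In plan 3, levels $0,\dots,k+1$ supply $y_{k+2}=144$, and level $k+2$ supplies $x_{k+3}+x_{k+4}=48$.
    \item In plan 4, levels $0,\dots,k+2$ supply $y_{k+3}=192$, and level $k+3$ supplies $x_{k+4}=64$.
\end{itemize}
All four plans are therefore admissible. The multipliers sum to $25$, and $300=25\cdot12$ and $1728>25\cdot69$. Hence, in the weighted average of the plans, $x_\ell\ge12$ and $y_\ell\ge69$ whenever $k<\ell\le L$. Averaging the four inequalities~\eqref{eq:test} and using Step~1 for $\ell\le k$ gives
\begin{equation}\label{eq:contribution}
    \sum_{\ell=1}^L\bigl(12\,\xi_{i\ell}+69\,\zeta_{i\ell}\bigr)\le\frac{108\,\rho'u_k}{W_k}.
\end{equation}

\paragraph{Step 3: summing over the agents.}
Every chore is allocated, so the left-hand sides of~\eqref{eq:contribution} sum to $81L$. The level-$0$ agent contributes at most $108\rho'$. For $1\le k<L$, the agents of level $k$ together contribute at most $108\rho'D_k/W_k=27\rho'$. The agents of level $L$ contribute nothing, by Step~1. Thus
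\[
    81L\le108\rho'+27\rho'(L-1)=27\rho'(L+3),
\]
which contradicts~\eqref{eq:rho-prime}.
\end{proof}

The theorem applies to every allocation, so it also covers randomized ordinal algorithms whose guarantee must hold in every realization. Nor does it depend on ties or zero costs. Both $c_i(A_i)$ and $\WMMS_i$ are continuous in the chore costs, so the strict violation survives a small perturbation that makes the costs positive and strictly decreasing along the ranking.

\section{Conclusion}\label{sec:conclusion}

Rankings suffice for a constant approximation of the weighted maximin share for chores. A picking sequence determined by the entitlements achieves ratio $4$, and each agent secures this guarantee through her own picks. The analysis separates into two parts. A count-to-integral comparison removes the costs from the problem, and one inequality about the concave function $S$ shows that the quotas can be met simultaneously.

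We have not determined the optimal ordinal ratio, which lies between $3$ and $4$. Our upper bound leaves two apparent sources of slack: it charges a full unit of rounding to each agent in the counting inequality, and it uses the same deadline factor $q$ for all agents. Adapting the deadlines to the entitlement vector may lower the constant. It would also be interesting to know whether picking sequences are as powerful as general ordinal algorithms in this setting, and which WMMS guarantees remain possible when truthful reporting must be a dominant strategy.

\end{document}
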